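\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfc}{\mathsf c}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Rigorous derivation of the three-dimensional cable model\\ from ionic electrodiffusion}
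\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electrical signals in cells are usually computed from cable models, in which two ohmic conductors are separated by a capacitor carrying Hodgkin--Huxley channels. The underlying physics is the Poisson--Nernst--Planck system, and the passage from one description to the other has so far rested on matched asymptotics. We prove it for curved membranes, voltage-gated channels, voltages of any size, and any number of ionic species with arbitrary diffusivities. Let $\eps$ be the Debye length and $\theta$ the membrane capacitance, both dimensionless. Weak solutions with well-prepared data converge at the rate $(\eps/\theta)^{1/2}$ to a cable model with nonlinear capacitance, which we show to have global smooth solutions. For fixed $\theta$ the rate is optimal for the ionic fluxes. The classical model is recovered in the physiological regime $\eps\ll\theta\ll1$. The proof uses a relative energy built on the quasi-steady state of the Debye layers, and needs no pointwise bounds on the concentrations.
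\end{abstract}

\noindent\textbf{\textit{Key words---}} Poisson--Nernst--Planck system; Cable (EMI) model; Hodgkin--Huxley channels; Debye layers; Relative energy method

\tableofcontents

\section{Introduction}

\subsection{Problem setting}

The electrical activity of nerve and muscle is carried by ions, which diffuse, drift, and cross cell membranes through channels. Since Hodgkin and Huxley \cite{HH52} it has been described by a much simpler picture. The electrolytes are conductors of fixed composition, and the membrane is a capacitor in parallel with voltage-gated conductances. When the geometry of the cells is retained, this is the \emph{three-dimensional cable model}, also called the cell-by-cell or EMI model \cite{MM11,TMR21}. We derive it from the equations of electrodiffusion.

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain. The cells fill a smooth nonempty open set $\Omega^i\Subset\Omega$ with membrane $\Gamma=\pa\Omega^i$. The extracellular space $\Omega^e=\Omega\setminus\overline{\Omega^i}$ is assumed connected. We put $\Omega_*=\Omega^i\cup\Omega^e$, let $n$ be the outer normal of $\Omega^i$ or of $\Omega$, and write $[\varphi]=\varphi^i-\varphi^e$ for the jump across $\Gamma$. The concentrations $c_1,\dots,c_M$, the potential $\phi$ and the gating variables $s^\eps\in[0,1]^{M'}$ solve the Poisson--Nernst--Planck (PNP) system
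\begin{equation}\label{PNP}
\left\{\begin{aligned}
&\pa_tc_k+\eps\theta\,\na\cdot J_k=0,\qquad J_k=-D_k(\na c_k+z_kc_k\na\phi)&&\text{in }\Omega_*,\\
&-\eps^2\Delta\phi=\rho:=\textstyle\sum_kz_k(c_k-\bar c_k)&&\text{in }\Omega_*,\\
&-\eps\pa_n\phi^i=-\eps\pa_n\phi^e=\theta V^\eps,\qquad V^\eps:=[\phi]&&\text{on }\Gamma,\\
&J_k^i\cdot n=J_k^e\cdot n=j_k^\eps:=g_k(x,s^\eps)[w_k]+f_k(x,t,s^\eps)&&\text{on }\Gamma,\\
&\pa_ts^\eps=H(V^\eps,s^\eps)&&\text{on }\Gamma,\\
&J_k\cdot n=\pa_n\phi=0&&\text{on }\pa\Omega,
\end{aligned}\right.
\end{equation}
with initial data $c^{\ini}$ and $s_0$. Here $w_k=\log(c_k/\bar c_k)+z_k\phi$ is the electrochemical potential, $\bar c_k$ are the resting concentrations, and $-\sum_kz_k\bar c_k$ is the fixed charge. This is the Poisson model of \cite{Mor09}, with time measured in units of the charging time of the membrane. The parameter $\eps$ is the Debye length divided by the macroscopic length, and $\theta$ is the ratio of the capacitance of the membrane to that of a Debye layer. Physiological values are $\eps\approx10^{-6}$--$10^{-4}$ and $\theta\approx10^{-2}$ \cite[Section 3]{Mor09}.

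The choice $f_k=g_k[\log\bar c_k]$ gives the Hodgkin--Huxley current $z_k^2g_k(V^\eps-E_k)$, where $E_k=-[\log c_k]/z_k$ is the Nernst potential. Further terms in $f_k$ describe pumps and stimuli. We fix $T,\theta_0>0$ and assume throughout:
\begin{itemize}
\item[(A1)] The valences $z_k\in\R$ take both signs. The coefficients $D_k,\bar c_k>0$ are constant in each of $\Omega^i$ and $\Omega^e$.
\item[(A2)] The functions $g_k>0$, $f_k$, $s_0:\Gamma\to[0,1]^{M'}$ and $V_0:\Gamma\to\R$ are smooth.
\item[(A3)] $H_l(V,s)=\alpha_l(V)(1-s_l)-\beta_l(V)s_l$, where $\alpha_l,\beta_l\ge0$ are smooth and globally Lipschitz.
\end{itemize}
By (A3), the cube $[0,1]^{M'}$ is invariant, and on it
\begin{equation}\label{gate}
(H(V,s)-H(V',s'))\cdot(s-s')\le C|V-V'||s-s'|.
\end{equation}

As $\eps\to0$, one expects $c_k\to\bar c_k$ and $\phi\to u$ away from $\Gamma$. Near $\Gamma$ the ions should be in a quasi-steady state, the Gouy--Chapman layer. To describe it, define for $\sfc\in(0,\infty)^M$
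\[
Q(\psi;\sfc)=\operatorname{sgn}(\psi)\Big(2\sum_k\sfc_k(e^{-z_k\psi}-1+z_k\psi)\Big)^{1/2}.
\]
This function is smooth, $Q'>0$, and $Q'\to\infty$ as $|\psi|\to\infty$ by (A1). Its inverse $Z(\cdot;\sfc)$ therefore has a bounded derivative. Let $\iota=-1$ in $\Omega^i$ and $\iota=1$ in $\Omega^e$, and let $\Psi(\xi,V,\sfc)$, $\xi\ge0$, solve
\begin{equation}\label{Psi}
\theta\pa_\xi\Psi=-Q(\theta\Psi;\sfc),\qquad \theta\Psi|_{\xi=0}=Z(\iota\theta V;\sfc).
\end{equation}
At distance $d$ from a membrane with voltage $V$, one expects $\phi\approx u+\theta\Psi(d/\eps,V,\bar c)$ and $c_k\approx\bar c_ke^{-z_k\theta\Psi}$. Adding the voltage drops across the membrane and the two layers gives
\[
[u]=\cV_\theta(V):=V+Z(\theta V;\bar c^e)-Z(-\theta V;\bar c^i),\qquad 1\le\cV_\theta'\le1+C\theta .
\]
With the conductivity $\sigma=\sum_kD_kz_k^2\bar c_k$, conservation of charge then leads formally to
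\begin{equation}\label{cable}
\left\{\begin{aligned}
&\Delta u=0\ \text{ in }\Omega_*,\qquad\pa_nu=0\ \text{ on }\pa\Omega,\qquad [u]=\cV_\theta(V)\ \text{ on }\Gamma,\\
&-\sigma^i\pa_nu^i=-\sigma^e\pa_nu^e=\pa_tV+\textstyle\sum_kz_kj_k\ \text{ on }\Gamma,\\
&j_k=g_k(x,s)z_k[u]+f_k(x,t,s),\qquad \pa_ts=H(V,s)\ \text{ on }\Gamma,\\
&V(0)=V_0,\qquad s(0)=s_0 .
\end{aligned}\right.
\end{equation}
The limiting fluxes are $\bar J_k=-D_kz_k\bar c_k\na u$. We normalise $u$ and $\phi$ to have zero mean. For $\theta=0$ we have $[u]=V$, and \eqref{cable} is the classical three-dimensional cable model.

\subsection{State of the art}

The classical model is well understood. It is globally well posed \cite{Ven06,MM11}, and it is the starting point for rigorous derivations of the bidomain equations \cite{PSC05} and of the one-dimensional cable equation \cite{JPR20}.

Its own derivation from electrodiffusion has been formal. The closest work is that of Mori \cite{Mor09}, who obtained a hierarchy of models, ending with the cable equation, by matched asymptotics and supported it numerically. His layer analysis takes the channel currents as prescribed. It identifies the two layers that we use: the Debye layer, and a thicker layer in which neutral salt diffuses. Related expansions appear in \cite{Ric09,SCH18}, and for the charging of electrodes in \cite{BTA04}. We know of no proof of convergence.

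The rigorous results for small Debye length that we know concern other regimes. The quasi-neutral limits in \cite{GLMS01,WXM06} take place on the diffusive time scale, and \cite{CIL21} treats electroneutrality in the interior. In \eqref{PNP}, the Debye layers carry an order-one part of the energy and their charge is the main unknown. Moreover, no global regularity theory is available in three dimensions for general species, so one has to work with weak solutions. Without membranes, such solutions were constructed in \cite{BFPR14}.

\subsection{Main results and key ideas}

We show in Propositions \ref{prop:weak} and \ref{prop:cable} that \eqref{PNP} has global weak solutions, and that \eqref{cable} has a unique global smooth solution for every $\theta\ge0$. To compare them, set
\[
\lambda=\eps\theta,\qquad\kappa=\eps/\theta,\qquad
\cB(\phi,\varphi)=\kappa\int_{\Omega_*}\na\phi\cdot\na\varphi+\int_\Gamma[\phi][\varphi],\qquad\|\varphi\|_\cB^2=\cB(\varphi,\varphi).
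\]
Let $d=\operatorname{dist}(\cdot,\Gamma)$, and let $x'$ be the point of $\Gamma$ nearest to $x$. Choose $d_0>0$ so that both are smooth on each side of $\Gamma$ in the collar $\{d\le3d_0\}\Subset\Omega$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_0=\chi(d/d_0)$. With $\psi^*=\theta\chi_0\Psi(d/\eps,V_0(x'),\bar c)$, the preparation error of the data is
\[
\cI=\frac1\lambda\sum_k\big\|c_k^{\ini}-\bar c_ke^{-z_k\psi^*}\big\|^2_{L^2(\Omega)}+\big\|\phi^{\ini}-u(0)-\psi^*\big\|_\cB^2 ,
\]
where $\phi^{\ini}$ is the potential generated by $c^{\ini}$.

\begin{theorem}[Convergence to the cable model]\label{thm1}
There are $\eps_0,C>0$ with the following property. Let $0<\theta\le\theta_0$, $0<\eps\le\min\{\eps_0,\theta\}$ and $\cI\le1$. Then every weak solution of \eqref{PNP} satisfies
\begin{equation}\label{main}
\begin{aligned}
&\|V^\eps-V\|_{L^\infty(0,T;L^2(\Gamma))}+\|s^\eps-s\|_{L^\infty(0,T;L^2(\Gamma))}+\|j^\eps-j\|_{L^2(\Gamma\times(0,T))}\\
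&\quad+\|c-\bar c\|_{L^\infty(0,T;L^1(\Omega))}+\|\phi-u\|_{L^2(0,T;L^1(\Omega))}+\|J-\bar J\|_{L^2(0,T;L^1(\Omega))}
\le C\Big(\cI+\frac\eps\theta\Big)^{1/2},
\end{aligned}
\end{equation}
where $(V,s,u)$ solves \eqref{cable}. For every $V_0$ there are smooth positive initial data with $\cI\le C\eps/\theta$. If $V_0=0$, the choice $c^{\ini}=\bar c$ gives $\cI=0$.
\end{theorem}

There is no smallness assumption on $V_0$, $f_k$ or $T$, and no relation between the diffusivities. Since $C$ is independent of $\theta$, both parameters can tend to zero together.

\begin{theorem}[The classical model]\label{thm2}
Let $(V^0,s^0)$ solve \eqref{cable} with $\theta=0$. Under the assumptions of Theorem \ref{thm1},
\[
\|V^\eps-V^0\|_{L^\infty(0,T;L^2(\Gamma))}+\|s^\eps-s^0\|_{L^\infty(0,T;L^2(\Gamma))}\le C\theta+C\Big(\cI+\frac\eps\theta\Big)^{1/2}.
\]
\end{theorem}

Our last result shows that the power of $\eps$ in \eqref{main} cannot be improved.

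\begin{theorem}[Optimality]\label{thm3}
Fix $\theta>0$, and let $V_0=0$ and $c^{\ini}=\bar c$. Assume that for some $x\in\Gamma$ the vector $(f_k(x,0,s_0(x)))_k$ is not a multiple of $(z_k\bar c_k^i)_k$. Then there is $c_*>0$ such that, for all small $\eps$, every weak solution satisfies
\[
\|J-\bar J\|_{L^2(0,T;L^1(\Omega))}\ge c_*\eps^{1/2}.
\]
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The lower bound concerns the fluxes. We do not prove one for the voltage alone.
\item Positivity of $g_k$ means that each mobile species has a leak conductance, however small. Assumption (A3) requires cutting off the exponential rates of \cite{HH52} at very large voltages.
\item We do not treat ill-prepared data, the longer time scale on which bulk concentrations change, or the further reduction to one space dimension.
\end{itemize}
\end{remark}

The proof compares $(c,\phi)$ with a state $(\hat c,\hat\phi)$ containing both layers, by means of the relative free energy. This follows the modulated energy method of Brenier \cite{Bre00}. With $r_k=c_k/\hat c_k$, the time derivative of the relative energy contains
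\[
\frac1\lambda\int_\Omega\pa_t\hat c_k\,\big(r_k-1+z_k(\phi-\hat\phi)\big).
\]
To extract the dissipation from it, one would like to replace $r_k-1$ by $\log r_k$, but we have no lower bound on $c_k$. Keeping $r_k-1$ instead produces the product $c_k\na(\phi-\hat\phi)$, and we have no upper bound either. We use the modified logarithm
\begin{equation}\label{ell}
\ell(r)=r-1\quad(0\le r\le1),\qquad \ell(r)=\log r\quad(r\ge1).
\end{equation}
With this choice every error term, including those on the membrane, is controlled by the relative energy and its dissipation. A different truncation of the relative entropy is used by Fischer \cite{Fis17} for weak--strong uniqueness in reaction-diffusion systems.

The comparison state is built from a polarisation field, so that it conserves each species exactly. Its construction requires a smooth solution of \eqref{cable}. For $\theta>0$ this is a quasilinear nonlocal parabolic problem of order one, which we solve using a H\"older estimate and maximal regularity.

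\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We write $\HH=H^1(\Omega_*)$, $\Gamma_t=\Gamma\times[0,t]$ and $h(r)=r\log r-r+1$. Gradients are taken in $\Omega_*$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$.
\item Except in Section \ref{sec:prelim}, the constants $C$ and those in $O(\cdot)$ are independent of $\eps$ and of $\theta\le\theta_0$. For $\eps\le\theta\le\theta_0$ we often use $\eps\le\sqrt\lambda$, $\lambda\le\theta_0\eps\le\theta_0^2\kappa$ and $\sqrt{\lambda/\kappa}=\theta$.
\end{itemize}

\noindent\textbf{Organisation of the paper.} Section 2 constructs solutions of both systems, proves the relative energy estimate, and builds the comparison state. Theorems \ref{thm1}--\ref{thm3} are proved in Section 3.

\section{Uniform estimates}

\subsection{Preliminaries}\label{sec:prelim}

The Poisson problem in \eqref{PNP} and the free energy are
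\begin{equation}\label{poisson}
\cB(\phi,\varphi)=\frac1\lambda\int_\Omega\rho\varphi\quad\text{for all }\varphi\in\HH,\qquad\qquad
\cF=\frac1\lambda\sum_k\int_\Omega\bar c_kh(c_k/\bar c_k)+\frac12\|\phi\|_\cB^2 .
\end{equation}
We always assume that $c^{\ini}\in L^2(\Omega)^M$ is non-negative and has zero total charge, $\int_\Omega\rho^{\ini}=0$. In the next definition $m_k$ stands for $[w_k]$, and $Y_k$ for $\sqrt{c_k}\na w_k$.

\begin{definition}\label{def}
A weak solution of \eqref{PNP} consists of $c_k\ge0$ with $\sqrt{c_k}\in L^2(0,T;\HH)$, $\phi\in L^\infty(0,T;\HH)$, $m_k\in L^2(\Gamma_T)$, and the solution $s^\eps$ of the gating equation. We require
\[
Y_k:=2\na\sqrt{c_k}+z_k\sqrt{c_k}\na\phi\in L^2(\Omega\times(0,T)),\qquad
(c_k^i/\bar c_k^i)e^{z_kV^\eps}=(c_k^e/\bar c_k^e)e^{m_k}\ \text{ a.e.\ on }\Gamma_T .
\]
With $J_k=-D_k\sqrt{c_k}Y_k$ and $j_k^\eps=g_km_k+f_k$, we also require, for a.e.\ $t$, the Poisson equation \eqref{poisson} and
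\begin{gather}
\frac1\lambda\int_\Omega c_k\varphi\Big|_0^t=\int_0^t\Big(\frac1\lambda\int_\Omega c_k\pa_t\varphi+\int_\Omega J_k\cdot\na\varphi-\int_\Gamma j_k^\eps[\varphi]\Big),\label{weak}\\
\cF(t)+\sum_k\int_0^t\Big(\int_\Omega D_k|Y_k|^2+\int_\Gamma j_k^\eps m_k\Big)\le\cF(0).\label{energy}
\end{gather}
Here $\varphi$ is any function that is $C^1$ in $(x,t)$ up to the boundary on each side of $\Gamma$.
\end{definition}

Positive classical solutions satisfy this definition, with equality in \eqref{energy}.

\begin{proposition}\label{prop:weak}
For all $\eps,\theta>0$, system \eqref{PNP} has a weak solution on $(0,T)$.
\end{proposition}

\begin{proof}
We discretise in time in the entropy variables $w_k$, as in \cite{Jun15}. Let $\HH^2=H^2(\Omega_*)$. It embeds compactly into $\mathcal C=C(\overline{\Omega^i})\times C(\overline{\Omega^e})$.

\emph{Step 1: the potential.} Given $w\in\mathcal C^M$, insert $c_k=\bar c_ke^{w_k-z_k\phi}$ into \eqref{poisson}. Then $\rho$ is strictly decreasing in $\phi$. By (A1), it is positive for $\phi\le-K$ and negative for $\phi\ge K$, where $K=K(\|w\|_\infty)$. Extend the nonlinearity affinely outside $[-K,K]$, minimise the associated convex functional, and test with $(\pm\phi-K)_+$. This gives a unique bounded solution $\phi$, whose mean we do not normalise for the moment. By elliptic regularity $\phi\in\HH^2$, and by compactness and uniqueness the map $w\mapsto c$ is continuous in $\mathcal C^M$.

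\emph{Step 2: the scheme.} Let $\tau>0$ be a time step, and let $c'$ be the concentration at the previous time. Freeze $g_k$ and $f_k$ at that time. We seek $w\in(\HH^2)^M$ such that, for all $\varphi\in\HH^2$,
\[
\int_\Omega D_kc_k\na w_k\cdot\na\varphi+\int_\Gamma g_k[w_k][\varphi]+\tau(w_k,\varphi)_{\HH^2}
=-\frac1{\lambda\tau}\int_\Omega(c_k-c_k')\varphi-\int_\Gamma f_k[\varphi].
\]
For frozen $c$, the Lax--Milgram lemma defines a compact continuous map on $\mathcal C^M$. By convexity,
\[
\frac1\lambda\sum_k\int_\Omega(c_k-c_k')w_k\ge\cF(c)-\cF(c').
\]
Testing with $w_k$ therefore bounds $w$ in $\HH^2$, also when the right-hand side is multiplied by $\vartheta\in[0,1]$. Schaefer's theorem gives a solution. We then advance $s^\eps$ over the time step using the new value of $[\phi]$.

Summing over the steps gives the discrete form of \eqref{energy}. Since $g_k$ is bounded below, the piecewise constant interpolants satisfy, uniformly in $\tau$,
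\[
\sup_t\cF+\int_0^T\big(\|Y\|^2+\|m\|_\Gamma^2+\tau\|w\|_{\HH^2}^2\big)\le C,\qquad m_k=[w_k].
\]

\emph{Step 3: gradients.} We argue as in \cite{BFPR14}. Expanding the square, and testing \eqref{poisson} with $\rho$, gives
\[
\sum_k\|Y_k\|^2\ge4\sum_k\|\na\sqrt{c_k}\|^2+2\int_\Omega\na\rho\cdot\na\phi,\qquad
\kappa\int_\Omega\na\rho\cdot\na\phi\ge-\|[\phi]\|_{L^4(\Gamma)}\|[\rho]\|_{L^{4/3}(\Gamma)} .
\]
Since $N\le3$, we have $\|[\phi]\|_{L^4(\Gamma)}\le C\|\phi\|_\cB\le C$, and the trace map from $\HH$ to $L^{8/3}(\Gamma)$ is compact. Thus $\|[\rho]\|_{L^{4/3}(\Gamma)}\le\delta\sum_k\|\na\sqrt{c_k}\|^2+C_\delta$ for every $\delta>0$. It follows that $\sqrt{c_k}$ is bounded in $L^2(0,T;\HH)$.

\emph{Step 4: the limit $\tau\to0$.} Now $c_k$ is bounded in $L^2(0,T;W^{1,1}(\Omega_*))$, and its discrete time derivative is bounded in $L^2(0,T;H^3(\Omega_*)')$. By the Aubin--Lions lemma for piecewise constant functions \cite[Theorem 1]{DJ12}, a subsequence converges in $L^2(0,T;L^{6/5}(\Omega))$. Consequently, the normalised potentials converge in $L^2(0,T;\HH)$, and $\sqrt{c_k}$ converges in $L^2(\Omega\times(0,T))$. By interpolation its traces converge in $L^2(\Gamma_T)$. By \eqref{gate}, $s^\eps$ converges in $C([0,T];L^2(\Gamma))$.

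The functions $Y_k$ and $m_k$ converge weakly in $L^2$, and the regularising term tends to zero. This gives \eqref{poisson} and \eqref{weak}, while \eqref{energy} follows from lower semicontinuity.

It remains to check the relation defining $m_k$. We may assume that the traces converge a.e. Where both limiting traces of $c_k$ are positive, $m_k$ converges a.e., and the relation passes to the limit. Where both vanish it is trivial. Where exactly one vanishes, $|m_k|\to\infty$, so this set is null by Fatou's lemma.
\end{proof}

\subsection{Maximal regularity and the cable model}

For a function $v$ on $\Gamma$, let $u$ be harmonic in $\Omega_*$, with $[u]=v$, $[\sigma\pa_nu]=0$ and $\pa_nu=0$ on $\pa\Omega$. Put $\Lambda v=\sigma\pa_nu$, so that $\int_\Gamma v\Lambda v=\int_\Omega\sigma|\na u|^2\ge0$. In terms of the Dirichlet-to-Neumann maps of the two sides,
\[
\Lambda=\sigma^i\Lambda_i(\sigma^i\Lambda_i+\sigma^e\Lambda_e)^{-1}\sigma^e\Lambda_e ,
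\]
where the inverse is taken modulo constants. Both maps are classical pseudodifferential operators with the same principal symbol as $\cL=(-\Delta_\Gamma)^{1/2}$ \cite[Chapter 7, Section 11]{Tay}. Hence
\[
\Lambda=\sigma_*\cL+\Lambda_0,\qquad\sigma_*=\frac{\sigma^i\sigma^e}{\sigma^i+\sigma^e},
\]
where $\Lambda_0$ has order zero. Operators of order zero are bounded on $L^p(\Gamma)$ for $1<p<\infty$, and on $C^\nu(\Gamma)$ for $0<\nu<1$ \cite[Chapter 13]{Tay}.

With $v=\cV_\theta(V)$, $G=\sum_kz_k^2g_k$ and $f=\sum_kz_kf_k$, problem \eqref{cable} becomes
\begin{equation}\label{veq}
\pa_tv+a\big(\Lambda v+G(x,s)v+f(x,t,s)\big)=0,\qquad a=\cV_\theta'(V),\qquad\pa_ts=H(V,s).
\end{equation}

\begin{lemma}\label{lem:MR}
Let $1<p<\infty$, let $a\in C(\Gamma_T)$ be positive, and let $G\in L^\infty(\Gamma_T)$. For $F\in L^p(\Gamma_T)$ and $v_0\in W^{1,p}(\Gamma)$, the problem $\pa_tv+a(\Lambda v+Gv)=F$, $v(0)=v_0$, has a unique solution in $W^{1,p}(\Gamma_T)$, and
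\[
\|v\|_{W^{1,p}(\Gamma_T)}\le C\big(\|F\|_{L^p(\Gamma_T)}+\|v_0\|_{W^{1,p}(\Gamma)}\big).
\]
The constant depends on $a$ and $G$ only through their bounds and the modulus of continuity of $a$.
\end{lemma}

\begin{proof}
We may assume $v_0=0$. The semigroup $e^{-t\cL}$ is self-adjoint on $L^2$ and contractive on every $L^p$. By Lamberton's theorem \cite{Lam87}, $\pa_t+\cL$ therefore has maximal $L^p$ regularity. Also, $\|\cL v\|_{L^p}+\|v\|_{L^p}$ is equivalent to the norm of $W^{1,p}(\Gamma)$.

Take a partition of unity $(\zeta_j)$ on $\Gamma_T$ such that $a$ is close to a constant $a_j$ on the support of $\zeta_j$. The commutator $\cL\zeta_j-\zeta_j\cL$ has order zero. Up to terms bounded in $L^p$ by $C\|v\|_{L^p}$, we thus have
\[
(\pa_t+\sigma_*a_j\cL)(\zeta_jv)=\zeta_jF+\sigma_*(a_j-a)\zeta_j\cL v .
\]
The last term can be absorbed, so $\|v\|_{W^{1,p}(\Gamma_t)}\le C(\|F\|_{L^p(\Gamma_t)}+\|v\|_{L^p(\Gamma_t)})$ for $t\le T$. Since $\|v(t)\|_{L^p}\le C\|\pa_tv\|_{L^p(\Gamma_t)}$, Gronwall's lemma removes the term $\|v\|_{L^p(\Gamma_t)}$. Existence follows by the method of continuity.
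\end{proof}

The next lemma provides the required modulus of continuity. Its proof adapts the barrier argument of Silvestre \cite{Sil11} to a closed manifold.

\begin{lemma}\label{lem:holder}
Let $0<a_0\le a\le a_1$ and $T'\le T$. Let $v$ be smooth on $\Gamma_{T'}$, with $\pa_tv+a\cL v=F$ and $v(0)=0$. Then $\|v(t)\|_\infty\le\int_0^t\|F\|_\infty$, and
\[
\|v\|_{C^\nu(\Gamma_{T'})}\le C\|F\|_{L^\infty(\Gamma_{T'})},
\]
where $\nu\in(0,1/2]$ and $C$ depend only on $\Gamma,a_0,a_1,T$.
\end{lemma}

\begin{proof}
We work on one component of $\Gamma$ and use $\cL=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{t\Delta_\Gamma})t^{-3/2}dt$. The maximum principle gives the first claim. By the two-sided Gaussian bounds for the heat kernel \cite{LY86}, there is a kernel $K(x,y)\asymp\operatorname{dist}(x,y)^{-N}$ such that
\begin{equation}\label{kernel}
\cL\varphi(x)=-\int_\Gamma\varphi(y)K(x,y)\,dy\qquad\text{if $\varphi$ is smooth, }\varphi(x)=0,\ \na\varphi(x)=0.
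\end{equation}
Normalise so that $|v|\le1/2$ and $|F|\le\delta$. Extend $v$ and $F$ by zero to $t<0$, and read $\pa_t$ as a left derivative. Fix $(x_0,t_0)$ and a radius $r_0\le1$ below the injectivity radius. Let $B_r$ be the geodesic ball about $x_0$, and let $U_r=B_r\times(t_0-\tau_0r,t_0]$. The constants $\tau_0\le1$, $\delta$ and $\nu$ are chosen below. It suffices to prove, by induction on $j$, that
\[
\operatorname{osc}_{U_r}v\le\omega:=(r/r_0)^\nu\qquad\text{for }r=4^{-j}r_0 .
\]

This holds for $j=0$. Assume it down to the radius $r$, and let $v^+$ and $v^-$ be the supremum and infimum of $v$ in $U_r$. If $v^+-v^-\le4^{-\nu}\omega$, there is nothing to prove. Otherwise, at a point $y$ with $\varrho=\operatorname{dist}(y,x_0)\ge r$ and at times in $[t_1,t_0]$, where $t_1=t_0-\tau_0r$, the induction hypothesis gives $v-v^+\le\omega((4\varrho/r)^\nu-4^{-\nu})$. Therefore
\begin{equation}\label{tail}
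\int_{\Gamma\setminus B_r}(v-v^+)_+K(x,y)\,dy\le C\nu\,\omega/r\qquad\text{for }x\in B_{r/2}.
\end{equation}
Let $p(t)\ge0$ be the mean of $(v^+-v)/\omega$ over $B_r$. Since $v^+-v^-\ge\omega/2$, after possibly replacing $v$ by $-v$ the mean of $p$ over $(t_1,t_1+\tau_0r/2)$ is at least $1/4$.

Let $\zeta=\chi(4\operatorname{dist}(\cdot,x_0)/r)$. Then $|(1-e^{t\Delta_\Gamma})\zeta|\le\min\{2,Ct/r^2\}$, so $|\cL\zeta|\le C/r$. Define
\[
q(t)=\frac{c_1}r\int_{t_1}^tp,\qquad
\Phi=v^++\omega\Big(\eta\Big(1+\frac{t-t_1}r\Big)+\frac{C_2}r\int_{t_1}^tq-q(t)\zeta(x)\Big).
\]
Suppose that $\varphi=\Phi-v$ has a first zero $(x,t)$ in $\overline{U_r}$. Then $t>t_1$, $x\in B_{r/2}$, and $\pa_t\varphi(x,t)\le0$. At time $t$, the function $\varphi$ is non-negative on $B_r$, with mean at least $\omega(p-q)$. Outside $B_r$ we have $\varphi\ge v^+-v$. By \eqref{kernel} and \eqref{tail}, for a suitable $c_1=c_1(\Gamma,a_0)>0$,
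\[
(\pa_t+a\cL)\varphi\le\frac\omega r\big(-c_1p+c_1q+C\nu\big)\qquad\text{at }(x,t).
\]
On the other hand, since $r\le\omega$, direct computation gives
\[
(\pa_t+a\cL)\varphi\ge\frac\omega r\big(\eta+(C_2-C)q-c_1p-\delta\big).
\]
Choose $C_2=C+c_1$, $\tau_0=\min\{1,1/(2C_2)\}$ and $\eta=c_1\tau_0/64$. The two inequalities are incompatible if $C\nu+\delta<\eta$, and in that case $v<\Phi$ in $U_r$.

In $U_{r/4}$ we have $\zeta=1$, $q\ge c_1\tau_0/8=8\eta$ and $\frac{C_2}r\int_{t_1}^tq\le q/2$. Hence $v\le v^+-2\eta\omega$ there. This closes the induction once $\nu$ is so small that $1-2\eta\le4^{-\nu}$.
\end{proof}

\begin{proposition}\label{prop:cable}
For every $\theta\in[0,\theta_0]$, problem \eqref{cable} has a unique smooth solution on $[0,T]$. All its derivatives are bounded uniformly in $\theta$, up to the boundary on each side of $\Gamma$. Moreover,
\begin{equation}\label{theta}
\sup_{t\le T}\big(\|V-V^0\|_\Gamma+\|s-s^0\|_\Gamma\big)\le C\theta .
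\end{equation}
\end{proposition}

\begin{proof}
Take $\nu$ from Lemma \ref{lem:holder}, applied with the bounds of $\sigma_*\cV_\theta'$. Given $\tilde v\in C^{\nu/2}(\Gamma_T)$, compute $V=\cV_\theta^{-1}(\tilde v)$, $s$ and $a$. Then solve the linear equation for $v$ in \eqref{veq}, with $v_0=\cV_\theta(V_0)$. By Lemma \ref{lem:MR} with large $p$, this defines a compact continuous map $\mathcal T$ on $C^{\nu/2}(\Gamma_T)$. Let $v=\vartheta\mathcal Tv$ with $\vartheta\in[0,1]$. Then $v$ solves \eqref{veq} with $f,v_0$ replaced by $\vartheta f,\vartheta v_0$.

We first show that $v$ is smooth. Suppose that $v\in L^p(0,T;W^{k,p}(\Gamma))$ for all $p<\infty$, which holds for $k=1$. The same is then true of $V$, $s$ and $a$. Let $\pa^k$ be a product of $k$ smooth vector fields on $\Gamma$. The commutator of $\pa^k$ with $\Lambda$ has order $k$. By H\"older's inequality, $(\pa_t+a\Lambda)\pa^kv$ therefore belongs to every $L^p$. Lemma \ref{lem:MR}, applied to difference quotients along the flow of the last vector field, gives $\pa^kv\in W^{1,p}(\Gamma_T)$. Time derivatives follow from the equations. All these bounds depend only on $\|v\|_{C^{\nu/2}(\Gamma_T)}$ and the data.

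Next, $v-\vartheta v_0$ satisfies the equation of Lemma \ref{lem:holder} with
\[
|F|\le C\big(1+\|v(t)\|_\infty+\|\Lambda_0v(t)\|_\infty\big)\le C\big(1+\|v(t)\|_{C^{\nu/2}(\Gamma)}\big).
\]
Interpolation gives $\|v\|_{C^\nu(\Gamma_t)}\le C(1+\|v\|_{L^\infty(\Gamma_t)})$ for all $t\le T$. Inserting this into the first estimate of that lemma gives
\[
\|v\|_{L^\infty(\Gamma_t)}\le C+C\int_0^t\|v\|_{L^\infty(\Gamma_{t'})}\,dt'.
\]
So $\|v\|_{C^\nu(\Gamma_T)}\le C$, uniformly in $\vartheta$ and $\theta$. Schaefer's theorem gives a solution, and elliptic regularity gives the bounds on $u$.

Finally, let $(V,s)$ and $(V',s')$ be smooth solutions for the parameters $\theta$ and $\theta'\in\{\theta,0\}$. Write $\cV_\theta(V)-\cV_{\theta'}(V')=b(V-V')+\varsigma$, where $b\ge1$ is smooth and $\varsigma=(\cV_\theta-\cV_{\theta'})(V')$. Multiply the equation for $V-V'$ by $b(V-V')$, and use $\Lambda\ge0$ and \eqref{gate}. This gives
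\[
\frac d{dt}\int_\Gamma\big(b|V-V'|^2+|s-s'|^2\big)\le C\big(\|V-V'\|_\Gamma^2+\|s-s'\|_\Gamma^2+\|\varsigma\|^2_{H^1(\Gamma)}\big).
\]
For $\theta'=\theta$ we have $\varsigma=0$, which proves uniqueness. For $\theta'=0$ we have $\|\varsigma\|_{H^1(\Gamma)}\le C\theta$, which proves \eqref{theta}.
\end{proof}

\subsection{A modified relative energy estimate}

Let $(V,s,u)$ solve \eqref{cable}, with channel fluxes $j_k$. A \emph{comparison state} is a triple $(\hat c,\hat\phi,\hat J)$, smooth up to the boundary on each side of $\Gamma$, such that
\begin{equation}\label{cont}
\pa_t\hat c_k+\lambda\na\cdot\hat J_k=0\ \text{ in }\Omega_*,\qquad\hat J_k^i\cdot n=\hat J_k^e\cdot n=j_k\ \text{ on }\Gamma,\qquad\hat J_k\cdot n=0\ \text{ on }\pa\Omega .
\end{equation}
With $\hat w_k=\log(\hat c_k/\bar c_k)+z_k\hat\phi$, we also require
\begin{equation}\label{K}
K^{-1}\le\hat c_k\le K,\qquad|\pa_t\hat c_k|+|\na\hat w_k|+|\hat J_k|\le K .
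\end{equation}
The remaining equations hold only up to the residuals
\begin{gather*}
R_k=\hat J_k+D_k\hat c_k\na\hat w_k,\qquad
\varrho=\big|[\hat\phi]-V\big|+\sum_k\big|[\hat w_k]-z_k[u]\big|,\\
\cR(\varphi)=\cB(\pa_t\hat\phi,\varphi)-\frac1\lambda\sum_kz_k\int_\Omega\pa_t\hat c_k\,\varphi,\qquad
\|\cR\|_*=\sup_{\|\varphi\|_\cB\le1}|\cR(\varphi)| .
\end{gather*}
Given a weak solution of \eqref{PNP}, put
\begin{gather*}
r_k=c_k/\hat c_k,\qquad\delta\phi=\phi-\hat\phi,\qquad\delta m_k=m_k-[\hat w_k],\\
X_k=Y_k-\sqrt{c_k}\na\hat w_k=2\sqrt{\hat c_k}\na\sqrt{r_k}+z_k\sqrt{c_k}\na\delta\phi ,\\
\cE=\frac1\lambda\sum_k\int_\Omega\hat c_kh(r_k)+\frac12\|\delta\phi\|_\cB^2+\frac12\|s^\eps-s\|_\Gamma^2 .
\end{gather*}

\begin{lemma}\label{lem:rel}
Let $\lambda\le1$ and $\theta\le\theta_0$. Every weak solution satisfies, with $C=C(K)$,
\[
\esssup_{(0,T)}\cE+\int_0^T\big(\|X\|^2+\|\delta m\|_\Gamma^2\big)
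\le C\Big(\cE(0)+\int_0^T\big(\|R\|^2+\|\varrho\|_\Gamma^2\big)+\Big(\int_0^T\|\cR\|_*\Big)^2\Big).
\]
\end{lemma}

\begin{proof}
Differential inequalities below are meant in integrated form, from $0$ to a.e.\ $t$. Let $\cE_0$ be $\cE$ without its last term. Testing \eqref{poisson} with $\hat\phi$ gives
\[
\cE_0=\cF-\frac1\lambda\sum_k\int_\Omega c_k\hat w_k+\frac1\lambda\sum_k\int_\Omega(\hat c_k-\bar c_k+z_k\bar c_k\hat\phi)+\frac12\|\hat\phi\|_\cB^2 .
\]
Use \eqref{energy}, then \eqref{weak} with $\varphi=\hat w_k$, and \eqref{poisson} with $\varphi=\pa_t\hat\phi$. We obtain
\begin{equation}\label{first}
\frac{d\cE_0}{dt}\le-\sum_k\Big(\int_\Omega D_kY_k\cdot X_k+\int_\Gamma j_k^\eps\delta m_k+\frac1\lambda\int_\Omega\pa_t\hat c_k\,(r_k-1+z_k\delta\phi)\Big)-\cR(\delta\phi).
\end{equation}
We now drop the index $k$. Since $h''(r)=1/r$, the function $\ell$ in \eqref{ell} satisfies
\begin{equation}\label{elem}
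0\le r-1-\ell(r)\le h(r),\qquad(1-r)_+^2+\frac{(r-1)_+^2}r\le2h(r).
\end{equation}
Replacing $r-1$ by $\ell(r)$ in \eqref{first} therefore costs at most $C\cE$. As $\ell(r)$ is a Lipschitz function of $\sqrt r$, the function $F=\ell(r)+z\delta\phi$ belongs to $L^2(0,T;\HH)$, and
\begin{equation}\label{gradF}
\na F=\hat c^{-1/2}\min\{r^{1/2},r^{-1/2}\}X+z(1-r)_+\na\delta\phi .
\end{equation}
By \eqref{cont}, $\lambda^{-1}\int_\Omega\pa_t\hat c\,F=\int_\Omega\hat J\cdot\na F-\int_\Gamma j[F]$. Thus each species contributes a bulk term and a membrane term,
\[
I_\Omega=-\int_\Omega\big(DY\cdot X+\hat J\cdot\na F\big),\qquad
I_\Gamma=-\int_\Gamma(j^\eps-j)\delta m-\int_\Gamma j\big(\delta m-[F]\big).
\]

\emph{The bulk term.} Insert $Y=X+\sqrt c\,\na\hat w$, $\hat J=R-D\hat c\na\hat w$ and \eqref{gradF}. This gives
\[
I_\Omega=-\int_\Omega D|X|^2-\int_\Omega\Big(D\sqrt{\hat c}\,\frac{(r-1)_+}{\sqrt r}\na\hat w+\frac{\min\{r^{1/2},r^{-1/2}\}}{\sqrt{\hat c}}R\Big)\cdot X-z\int_\Omega(1-r)_+\hat J\cdot\na\delta\phi .
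\]
By \eqref{K} and \eqref{elem}, the last integral is at most $C\sqrt{\lambda\cE}\sqrt{\cE/\kappa}=C\theta\cE$ in absolute value. Hence
\[
I_\Omega\le-\tfrac12(\min D)\|X\|^2+C\cE+C\|R\|^2 .
\]

\emph{The membrane term.} We have
\[
j^\eps-j=g(x,s^\eps)\delta m+O(|s^\eps-s|+\varrho).
\]
Definition \ref{def} gives $r^ie^{z[\delta\phi]}=r^ee^{\delta m}$. At a.e.\ point of $\Gamma_T$, either both traces of $r$ vanish, or both are positive and $[\log r]=\delta m-z[\delta\phi]$. The function $y\mapsto y-\ell(e^y)$ has derivative $(1-e^y)_+$. In both cases, therefore,
\begin{equation}\label{jumpF}
\big|\delta m-[F]\big|\le\big|\delta m-z[\delta\phi]\big|\,\max\{(1-r^i)_+,(1-r^e)_+\}.
\end{equation}
By \eqref{gradF}, $|\na(1-r)_+|\le C(|X|+|\na\delta\phi|)$. On either side of $\Gamma$, the trace inequality $\|\varphi\|_\Gamma^2\le C\|\varphi\|\|\varphi\|_\HH$ then yields
\[
\|(1-r)_+\|_\Gamma^2\le C\sqrt{\lambda\cE}\Big(\sqrt{\lambda\cE}+\|X\|+\sqrt{\cE/\kappa}\Big)\le C\cE+C\sqrt\cE\,\|X\| .
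\]
Since $j$ is bounded and $\|[\delta\phi]\|_\Gamma^2\le2\cE$, Young's inequality gives
\[
I_\Gamma\le-\tfrac12(\min g)\|\delta m\|_\Gamma^2+\tfrac14(\min D)\|X\|^2+C\cE+C\|\varrho\|_\Gamma^2 .
\]

\emph{Conclusion.} By \eqref{gate}, $\frac d{dt}\|s^\eps-s\|_\Gamma^2\le C\cE+C\|\varrho\|_\Gamma^2$. Altogether,
\[
\frac{d\cE}{dt}+\frac1C\big(\|X\|^2+\|\delta m\|_\Gamma^2\big)\le C\big(\cE+\|R\|^2+\|\varrho\|_\Gamma^2\big)+\|\cR\|_*\sqrt{2\cE}.
\]
We know from \eqref{energy} that $\cE\in L^\infty(0,T)$. Apply Young's inequality to the time integral of the last term, and Gronwall's lemma to $\esssup_{(0,t)}\cE$.
\end{proof}

\subsection{Uniform-in-$\eps$ bounds for the layers}

\begin{lemma}\label{lem:layers}
There is $\eps_0>0$ such that, for $\theta\le\theta_0$ and $\eps\le\min\{\eps_0,\theta\}$, there is a comparison state with $K$ independent of $\eps$ and $\theta$, and
\begin{gather}
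\int_0^T\big(\|R\|^2+\|\varrho\|_\Gamma^2\big)\le C\eps,\qquad\int_0^T\|\cR\|_*\le C\sqrt\kappa,\qquad\cE(0)\le C(\cI+\kappa),\label{res}\\
\sup_{t\le T}\big(\|\hat c-\bar c\|_{L^1}+\|\hat\phi-u\|_{L^1}+\|\hat J-\bar J\|_{L^1}+\|\varrho\|_{L^\infty(\Gamma)}\big)\le C\sqrt\lambda .\label{close}
\end{gather}
\end{lemma}

\begin{proof}
We work on each side of $\Gamma$ separately. Put $\mathbf e=\na d$, so that $\mathbf e=\iota n$ on $\Gamma$, and $\pa_d=\mathbf e\cdot\na$. Functions on $\Gamma$ are extended to the collar through $x'$. We take $\eps_0$ so small that $\sqrt\lambda\le\min\{d_0,1/2\}$, and write
\[
\omega=e^{-\gamma d/\eps},\qquad\varpi(t)=\sqrt{\lambda/(t+\lambda)}\le1 .
\]
The constant $\gamma>0$ may decrease from line to line. In this sense $d\omega\le C\eps\omega$.

\emph{Step 1: the Debye profile.} With $\Psi$ from \eqref{Psi}, define the excess amounts
\[
A_k(\xi,V,\sfc)=\frac{\sfc_k}\theta\int_\xi^\infty\big(e^{-z_k\theta\Psi(\xi',V,\sfc)}-1\big)\,d\xi' .
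\]
Differentiating \eqref{Psi} gives $\theta\pa_\xi^2\Psi=-\sum_kz_k\sfc_k(e^{-z_k\theta\Psi}-1)$. Hence
\begin{equation}\label{A}
\sum_kz_kA_k=\pa_\xi\Psi,\qquad\sum_kz_kA_k(0,V,\sfc)=-\iota V\quad\text{for every }\sfc .
\end{equation}
The functions $Q(\theta\,\cdot)/\theta$, $Z(\theta\,\cdot)/\theta$ and $(e^{-z_k\theta\,\cdot}-1)/\theta$ extend smoothly to $\theta=0$, and $Q'>0$. For $(V,\sfc)$ in a compact set, $\Psi$, $A_k$ and their derivatives are therefore $O(e^{-\gamma\xi})$, uniformly in $\theta$.

\emph{Step 2: the diffusion layer.} The part of the channel flux that is neither supplied by the bulk current nor stored in the Debye layer is
\begin{equation}\label{mu}
\mu_k=\iota(j_k-\bar J_k\cdot n)-\pa_t\big(A_k(0,V,\bar c)\big)\qquad\text{on }\Gamma_T .
\end{equation}
By \eqref{A} and \eqref{cable},
\[
\sum_kz_k\mu_k=\iota\Big(\sum_kz_kj_k+\sigma\pa_nu+\pa_tV\Big)=0 .
\]
So $\mu$ takes values in $E=\{b\in\R^M:z\cdot b=0\}$. Extend it smoothly to $t\ge-1$, with values in $E$ and with uniform bounds. Define
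\[
\pi(b)=\frac1\sigma\sum_kD_kz_kb_k,\qquad(\mathbb Ab)_k=D_k\big(b_k-z_k\bar c_k\pi(b)\big).
\]
Then $\mathbb A$ maps $E$ into $E$, and
\[
\sum_k\frac{(\mathbb Ab)_kb_k'}{\bar c_k}=\sum_k\frac{D_kb_kb_k'}{\bar c_k}-\sigma\pi(b)\pi(b').
\]
This form is symmetric. By the Cauchy--Schwarz inequality it is non-negative and degenerates only along $(z_k\bar c_k)_k\notin E$. So $\mathbb A$ is diagonalisable on $E$ with positive eigenvalues. For $\zeta\ge0$ and $x'\in\Gamma$ set
\[
B(\zeta,x',t)=\int_0^{t+\lambda}\operatorname{erfc}\Big(\frac\zeta{2\sqrt\tau}\mathbb A^{-1/2}\Big)\mu(x',t-\tau)\,d\tau\in E .
\]
Then $\pa_tB=\mathbb A\pa_\zeta^2B$ and $\pa_tB|_{\zeta=0}=\mu$. Differentiating the formula, and using the equation for the second derivatives in $\zeta$, we get
\begin{equation}\label{B}
|\pa_t^l\pa_\zeta^pB|\le C(t+\lambda)^{1-l-p/2}e^{-\zeta}\qquad(l\le1,\ p\le2).
\end{equation}
The same bounds hold for derivatives of $B$ in $x'$. Put
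\[
b=\chi_0B(d/\sqrt\lambda,x',t),\qquad\tilde c=\bar c-\lambda\pa_db,\qquad\sfc=\tilde c|_\Gamma,\qquad\eta=-\pi(\tilde c-\bar c).
\]
By \eqref{B},
\begin{equation}\label{ctilde}
|\tilde c-\bar c|\le C\sqrt{\lambda(t+\lambda)},\qquad|\na\tilde c|\le C,\qquad|\pa_t\tilde c|\le C\varpi,\qquad|\na\pa_t\tilde c|\le\frac{Ce^{-d/\sqrt\lambda}}{t+\lambda}.
\end{equation}
The first and third bounds also hold for the tangential derivatives of $\sfc$. The tangential derivatives of $\tilde c$, and the terms in $\na\tilde c$ where $\chi_0$ is differentiated, are $O(\sqrt\lambda)$. The equation for $B$ therefore gives
\begin{equation}\label{layerflux}
D_k(\na\tilde c_k+z_k\bar c_k\na\eta)=(\mathbb A\na\tilde c)_k=-\pa_tb_k\,\mathbf e+O(\sqrt\lambda).
\end{equation}

\emph{Step 3: the comparison state.} We place the Debye layer in equilibrium with the local concentration $\sfc$, and set
\[
\psi=\theta\chi_0\Psi(d/\eps,V,\sfc),\qquad a=\chi_0A(d/\eps,V,\sfc),\qquad
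\tilde a=\chi(d/\sqrt\lambda)\big(A(0,V,\bar c)-A(0,V,\sfc)\big).
\]
By \eqref{A}, $\tilde a$ takes values in $E$. Moreover,
\begin{equation}\label{at}
|\pa_ta|\le C\omega,\qquad|\tilde a|\le C\sqrt\lambda,\qquad|\pa_t\tilde a|\le C\varpi\,\mathbf 1_{\{d\le2\sqrt\lambda\}} .
\end{equation}
With the polarisation $P_k=(a_k+b_k+\tilde a_k)\mathbf e$, define
\[
\hat c_k=\bar c_k-\lambda\na\cdot P_k,\qquad\hat J_k=\bar J_k+\pa_tP_k,\qquad\hat\phi=u+\eta+\psi .
\]
We have $\na\cdot\bar J_k=0$. On $\Gamma$,
\[
\pa_tP_k\cdot n=\iota\big(\pa_t(A_k(0,V,\bar c))+\mu_k\big)=j_k-\bar J_k\cdot n .
\]
So \eqref{cont} holds exactly. The bounds on $\hat J$ and $\pa_t\hat c$ in \eqref{K} follow from Step 1, \eqref{B}, \eqref{ctilde} and \eqref{at}.

\emph{Step 4: the residuals $R$ and $\varrho$.} Write $\hat c_k=\tilde c_ke^{-z_k\psi}+y_k$. Then
\[
y_k=(\sfc_k-\tilde c_k)(e^{-z_k\psi}-1)-\big(\lambda\pa_da_k+\sfc_k(e^{-z_k\psi}-1)\big)-\lambda\pa_d\tilde a_k-\lambda(a_k+b_k+\tilde a_k)\Delta d .
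\]
We estimate the four terms.
\begin{itemize}
\item We have $|\sfc-\tilde c|\le Cd$, $|\psi|\le C\theta\omega$ and $|\na\psi|\le C\theta\omega/\eps$. So the first term is $O(\lambda\omega)$ and its gradient is $O(\omega)$.
\item The second term vanishes for $d\le d_0$, by the definition of $A_k$. For $d\ge d_0$ we gain a factor $\eps$ from $\omega$, so it obeys the same bounds.
\item The last two terms are $O(\lambda)$, and their gradients are $O(\omega+\sqrt\lambda)$.
\end{itemize}
Thus
\begin{equation}\label{y}
|y|\le C\lambda,\qquad|\na y|+|y||\na\psi|\le C(\omega+\sqrt\lambda).
\end{equation}
For small $\eps_0$, it follows that $\hat c_k$ is bounded above and below, and that $\hat c_k=\bar c_k+O(\omega+\sqrt\lambda)$. In $\hat w_k$ the Debye potential cancels:
\[
\hat w_k=z_ku+\log(\tilde c_k/\bar c_k)+z_k\eta+\log\big(1+y_ke^{z_k\psi}/\tilde c_k\big).
\]
By \eqref{ctilde} and \eqref{y}, $\na\hat w_k$ is bounded, which completes \eqref{K}. Also $\hat w_k=z_ku+O(\sqrt\lambda)$. Using \eqref{layerflux},
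\[
D_k\hat c_k\na\hat w_k=-\bar J_k-\pa_tb_k\,\mathbf e+O(\omega+\sqrt\lambda).
\]
Together with \eqref{at}, this gives $|R|\le C(\omega+\sqrt\lambda+\varpi\mathbf 1_{\{d\le2\sqrt\lambda\}})$. Therefore
\[
\int_0^T\|R\|^2\le C\big(\eps+\lambda+\lambda^{3/2}|\log\lambda|\big)\le C\eps .
\]
Since $[u]=\cV_\theta(V)$, we have
\begin{equation}\label{jumpphi}
[\hat\phi]-V=[\eta]+\theta\big[\Psi(0,V,\sfc)-\Psi(0,V,\bar c)\big].
\end{equation}
This is $O(\sqrt\lambda)$, and its time derivative is $O(\varpi)$. So $\varrho\le C\sqrt\lambda$. The other bounds in \eqref{close} follow from $\|\omega\|_{L^1}\le C\eps\le C\sqrt\lambda$ and $\|e^{-d/\sqrt\lambda}\|_{L^1}\le C\sqrt\lambda$.

\emph{Step 5: the residual $\cR$.} By \eqref{cont},
\[
\cR(\varphi)=\int_\Omega\Big(\kappa\na\pa_t\hat\phi-\sum_kz_k\hat J_k\Big)\cdot\na\varphi+\int_\Gamma\Big(\pa_t[\hat\phi]+\sum_kz_kj_k\Big)[\varphi].
\]
As $b$ and $\tilde a$ take values in $E$, \eqref{A} gives $\sum_kz_kP_k=\chi_0\pa_\xi\Psi\,\mathbf e$. Because $\kappa\theta/\eps=1$, this equals $\kappa\na\psi$ up to a term which, together with its time derivative, is $O(\kappa)$. Furthermore, $\sum_kz_k\bar J_k=-\sigma\na u$, and by \eqref{cable}
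\[
\int_\Omega\sigma\na u\cdot\na\varphi=-\int_\Gamma\Big(\pa_tV+\sum_kz_kj_k\Big)[\varphi].
\]
What remains is
\[
\cR(\varphi)=\kappa\int_\Omega\big(\na\pa_t\eta+O(1)\big)\cdot\na\varphi+\int_\Gamma\pa_t\big([\hat\phi]-V\big)[\varphi].
\]
By \eqref{ctilde} and \eqref{jumpphi},
\[
\|\cR\|_*\le C\sqrt\kappa\Big(1+\frac{\lambda^{1/4}}{t+\lambda}\Big)+C\varpi .
\]
The time integral of this is at most $C\sqrt\kappa(1+\lambda^{1/4}|\log\lambda|)+C\sqrt\lambda\le C\sqrt\kappa$.

\emph{Step 6: the initial energy.} At $t=0$, \eqref{ctilde} shows that $\tilde c-\bar c$, $\eta$ and $\psi-\psi^*$ are $O(\lambda)$, with bounded gradients. By \eqref{y},
\[
|\hat c_k(0)-\bar c_ke^{-z_k\psi^*}|\le C\lambda,\qquad\|\hat\phi(0)-u(0)-\psi^*\|_\cB^2\le C\kappa .
\]
Since $h(r)\le(r-1)^2$, we conclude that $\cE(0)\le C(\cI+\kappa)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
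Put $\Theta=\cI+\kappa\le2$. Lemmas \ref{lem:rel} and \ref{lem:layers} give
\begin{equation}\label{Theta}
\esssup_{(0,T)}\cE+\int_0^T\big(\|X\|^2+\|\delta m\|_\Gamma^2\big)\le C\Theta .
\end{equation}
We have $|V^\eps-V|\le|[\delta\phi]|+\varrho$ and $|j^\eps-j|\le C(|\delta m|+|s^\eps-s|+\varrho)$. With \eqref{close}, this bounds the first three terms of \eqref{main}.

The inequality $|r-1|\le C(\sqrt{h(r)}+h(r))$ gives
\begin{equation}\label{L1}
\|c-\hat c\|_{L^\infty(0,T;L^1)}\le C\sqrt{\lambda\Theta}.
\end{equation}
In particular, $c$ is bounded in $L^\infty(0,T;L^1)$. For the fluxes we use the identity
\begin{equation}\label{flux}
J_k-\hat J_k=-D_k\sqrt{c_k}X_k-D_k(c_k-\hat c_k)\na\hat w_k-R_k .
\end{equation}
Its right-hand side is $O(\sqrt\Theta)$ in $L^2(0,T;L^1)$. Together with \eqref{close}, this proves the estimates for $c$ and $J$.

For the potential, choose $k$ with $z_k\ne0$ and let $F=\ell(r_k)+z_k\delta\phi$. By \eqref{gradF}, \eqref{elem} and \eqref{jumpF},
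\[
\|\na F\|_{L^1(\Omega_*)}+\|[F]\|_{L^1(\Gamma)}\le C\big(\|X\|+\|\delta m\|_\Gamma+\cE+\sqrt\cE\big).
\]
By Poincar\'e's inequality, the left-hand side controls the $L^1$ distance of $F$ from the constants. Since $|\ell(r)|\le|r-1|$, estimates \eqref{Theta}, \eqref{L1} and \eqref{close} show that $\phi-u$ is $O(\sqrt\Theta)$ in $L^2(0,T;L^1)$, up to a function of time alone. As $\phi-u$ has zero mean, \eqref{main} follows.

It remains to construct prepared data. Let $a^*=\chi_0A(d/\eps,V_0,\bar c)$ and $c_k^{\ini}=\bar c_k-\lambda\na\cdot(a_k^*\mathbf e)$. As in \eqref{y}, $c_k^{\ini}=\bar c_ke^{-z_k\psi^*}+O(\lambda)$, which is positive for small $\eps_0$. Integration by parts and \eqref{A} give
\[
\frac1\lambda\int_\Omega\rho^{\ini}\varphi=\int_\Omega\chi_0\pa_\xi\Psi\,\mathbf e\cdot\na\varphi+\int_\Gamma V_0[\varphi]
=\cB(u(0)+\psi^*,\varphi)+\kappa\int_\Omega O(1)\cdot\na\varphi .
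\]
Taking $\varphi=1$ shows that the total charge vanishes. Taking $\varphi=\phi^{\ini}-u(0)-\psi^*$ shows that $\cI\le C\kappa$. If $V_0=0$, then $u(0)=\psi^*=0$, and $c^{\ini}=\bar c$ gives $\cI=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
The constants in \eqref{main} and \eqref{theta} are independent of $\theta$. The claim follows from these two estimates and the triangle inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $\theta$ is fixed, so $\lambda$ and $\Theta$ are both of order $\eps$. At $t=0$ we have $V=0$ and $u=0$, hence $j_k=f_k$ and $\bar J_k=0$. Also, $(\pa_VA_k(0,0,\bar c))_k$ is a multiple of $(z_k\bar c_k)_k$. By \eqref{mu} and the hypothesis, $\mu(\cdot,0)\not\equiv0$ on the intracellular side. Hence $\mu(x_0,t_0)\ne0$ for some $x_0\in\Gamma$ and $t_0\in(0,T)$.

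The function $\mu$ does not depend on $\eps$, and $\pa_tB|_{\zeta=0}=\mu$. By \eqref{B}, $|\pa_tB|$ is bounded below on a neighbourhood of $(0,x_0,t_0)$, with both the bound and the neighbourhood independent of $\eps$. Let $S=\Omega^i\cap\{d\le\sqrt\lambda\}$, and let $\|\cdot\|_S$ be the norm of $L^2(0,T;L^1(S))$. Then $\|\pa_tb\|_S\ge c_0\sqrt\lambda$ for some $c_0>0$. By \eqref{at},
\[
\|\hat J-\bar J\|_S\ge c_0\sqrt\lambda-C\eps-C\sqrt\lambda\,\|\varpi\|_{L^2(0,T)}\ge\tfrac12c_0\sqrt\lambda
\]
for small $\eps$.

On the other hand, $|S|\le C\sqrt\lambda$, and $\int_Sc_k\le C\sqrt\lambda$ by \eqref{L1}. Apply the Cauchy--Schwarz inequality on $S$ in \eqref{flux}, and use \eqref{res} and \eqref{Theta}. This gives
\[
\|J-\hat J\|_S\le C\lambda^{1/4}\big(\sqrt\Theta+\sqrt\eps\big)+C\sqrt{\lambda\Theta}\le C\eps^{3/4}.
\]
Therefore $\|J-\bar J\|_S\ge\frac14c_0\sqrt{\theta\eps}$ for all small $\eps$.
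\end{proof}

\end{document}
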